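\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\lo}{\underline{\Gamma}}
\newcommand{\up}{\overline{\Gamma}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of condensation in\\[.2cm] preferential attachment models with fitness}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Abstract.}
In a preferential attachment network with fitness, a vertex attracts new edges in proportion to the product of its degree and a random fitness. Under assumptions on only the first two moments of the attachment rule, Dereich and Ortgiese proved that the degree-weighted fitness distribution converges almost surely, and determined when its limit has a condensate at the maximal fitness. We give a short and elementary proof of their theorem in full generality. Probability enters only through one law of large numbers. After that, both phases and the critical case are obtained together, by summing two geometric series on a fixed realisation of the network.
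\medskip

\noindent{\slshape\bfseries Keywords.} Bianconi-Barab\'asi model, dynamic random graph, Bose-Einstein condensation, Kingman's model.
\medskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} Primary 05C80; Secondary 60F15, 60G42.
\end{quote}

\section{Introduction}

In the preferential attachment model of~\cite{BA99}, a network grows one vertex at a time, and newcomers favour vertices of high degree. The variant proposed in~\cite{BB01} multiplies the degree of each vertex by a random fitness with a bounded distribution~$\mu$. It was predicted there that this creates a phase transition. If $\mu$ has little mass near the top of its support, then a positive fraction of the edges goes to vertices whose fitness approaches the maximal value. This effect is called \emph{Bose-Einstein condensation}.

For trees, the prediction was confirmed in~\cite{BCDR07} by means of generalised P\'olya urns, and in~\cite{Bha07} by means of multitype branching processes. A concise proof appears in~\cite[Section~3]{DMM17}. It applies the limit theorem of~\cite{Ner81} for general branching processes, and reaches the critical and condensation cases through two couplings with truncated fitness distributions. This approach is extended to other trees in~\cite{Iye23}. All of these arguments need an exact representation of the network as an urn or a branching process.

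The theorem of Dereich and Ortgiese~\cite{DO14} needs no such representation. It prescribes the conditional means of the degree increments, and asks only for bounds on their variances and covariances. The difficulty lies in the normalisation of the attachment weights, which is random and depends on the very distribution that one wants to compute. In~\cite{DO14} this is resolved by a bootstrap. A stochastic approximation lemma is applied on small intervals of fitness values, and two discretisation arguments then turn a bound $\theta$ on the normalisation into a new bound $T(\theta)$. An analysis of the map $T$ in each phase identifies the limit. We know of no other proof in this generality.

The purpose of this article is to prove the same theorem directly. We write the degree-weighted fitness distribution as $\mu$ plus a time average of its own size-biased past, up to a vanishing error. An average has its limit points between the lower and upper limits of its terms, and this fact is all that we use about the dynamics. The proof needs no stochastic approximation, discretisation, fixed point analysis, coupling or branching process theory.

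Two ideas are borrowed. From~\cite{DO14} we take the observation that a bound on the normalisation gives an opposite bound on the fitness distribution, which can then be played against the known total mass; see Remark~\ref{re:compare}. From Kingman's analysis of his deterministic model of selection and mutation~\cite{Kin78} we take the expansion in powers of the fitness. The analogy between that model and networks is discussed in~\cite{DM13}. Kingman's expansion leads to a renewal equation, and other proofs of his result are given in~\cite{Yua17,Hen24}. We apply the expansion to lower and upper limits instead, where it reduces to a geometric series. No result from these articles is used.

\section{Definitions and main result}

Let $\mu$ be a probability measure on $(0,\infty)$ with bounded support, and let the \emph{fitnesses} $\cF_1,\cF_2,\dots$ be independent with law~$\mu$. The network is a sequence $(\cG_n)_{n\in\N}$ of random directed multigraphs. It starts from the isolated vertex~$1$. To pass from $\cG_n$ to $\cG_{n+1}$, one adds the vertex $n+1$ and a random collection of edges from it to $\{1,\dots,n\}$.

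For $i\le n$, the \emph{impact} $\cZ_n(i)$ is one plus the indegree of $i$ in $\cG_n$. Thus $\cZ_i(i)=1$, and $\Delta\cZ_n(i)=\cZ_{n+1}(i)-\cZ_n(i)$ counts the edges from $n+1$ to~$i$. Given a parameter $\la>0$, the \emph{impact distribution} and the \emph{normalisation} are
\[
\Gamma_n=\frac1n\sum_{i=1}^n\cZ_n(i)\,\delta_{\cF_i}
\qquad\text{and}\qquad
\bar\cF_n=\frac1{\la n}\sum_{i=1}^n\cF_i\,\cZ_n(i).
\]
Conditioning on $\cG_n$ means conditioning on the history up to time $n$, including the fitnesses of the vertices present.

\medskip\noindent{\bf Assumptions.}
We work under the hypotheses of~\cite{DO14}, the first of which only fixes the scale. There is a constant $C^{\rm var}$ such that, for all $n\in\N$ and $i,j\le n$:
\begin{itemize}
\item[\bf(A0)] $\mathrm{ess\,sup}(\mu)=1$;
\item[\bf(A1)] $\E[\Delta\cZ_n(i)\,|\,\cG_n]=\cF_i\,\cZ_n(i)/(n\bar\cF_n)$;
\item[\bf(A2)] $\Var(\Delta\cZ_n(i)\,|\,\cG_n)\le C^{\rm var}\,\E[\Delta\cZ_n(i)\,|\,\cG_n]$;
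\item[\bf(A3)] $\Cov(\Delta\cZ_n(i),\Delta\cZ_n(j)\,|\,\cG_n)\le0$ if $i\ne j$.
\end{itemize}
The means in (A1) sum to $\la$, which is therefore the expected outdegree of a new vertex.

\begin{example}\label{ex:models}
Let the vertex $n+1$ send out an independent random number of edges with mean~$\la$. Let each edge choose its endpoint independently, with probability proportional to $\cF_i\,\cZ_n(i)$. If the number of edges is Poisson or constant, then (A1)--(A3) hold. These are the models (M1) and (M2) of~\cite{DO14}.
\end{example}

The phases are described by the strictly decreasing function
\[
I(\theta)=\int\frac f{\theta-f}\,\mu(df),\qquad\theta\ge1,
\]
where $I(1)$ may be infinite. If $I(1)\ge\la$, let $\theta^*\ge1$ be the unique solution of $I(\theta^*)=\la$. If $I(1)<\la$, let $\theta^*=1$.

\begin{thm}[{\cite[Theorem~2.4]{DO14}}]\label{thm:main}
Under (A0)--(A3), almost surely, $\bar\cF_n\to\theta^*$ and $\Gamma_n\to\Gamma$ in the weak$^*$ topology of measures on $[0,1]$, with $\Gamma$ as follows.
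\begin{itemize}
\item[(i)] {\bf Fit-get-richer phase.} If $I(1)\ge\la$, then
\[
\Gamma(df)=\frac{\theta^*}{\theta^*-f}\,\mu(df).
\]
\item[(ii)] {\bf Bose-Einstein phase.} If $I(1)<\la$, then
\[
\Gamma(df)=\frac1{1-f}\,\mu(df)+\Bigl(1+\la-\int_{[0,1)}\frac{\mu(dx)}{1-x}\Bigr)\,\delta_1(df).
\]
\end{itemize}
\end{thm}

\subsubsection*{Outline of the article}

Section~\ref{se:prelim} establishes the law of large numbers, and is the only place where (A1)--(A3) are used. Section~\ref{se:proof} deduces Theorem~\ref{thm:main} by a deterministic argument. One geometric series shows that the normalisation is asymptotically at least one. A second gives a lower bound for all limit points of $(\Gamma_n)$. Any mass that this bound leaves over is then seen to sit at fitness one.

\section{Preliminaries}\label{se:prelim}

For a measure $\gamma$ on $[0,1]$ we write $\gamma(g)=\int g\,d\gamma$, and we let $f$ denote the identity function on $[0,1]$. In particular, $\gamma(1)$ is the total mass of $\gamma$, and $\Gamma_n(f)=\la\bar\cF_n$.

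We recall the strong law for martingale differences: if $(\xi_m)$ is a martingale difference sequence with $\sup_m\E[\xi_m^2]<\infty$, then $\frac1n\sum_{m<n}\xi_m\to0$ almost surely. Indeed, the martingale $\sum_{m<n}\xi_m/m$ is bounded in $L^2$, so it converges, and Kronecker's lemma applies; see~\cite[Chapter~12]{Wil91}.

\begin{lemma}\label{le:lln}
Almost surely, $\Gamma_n(1)\to1+\la$ and, simultaneously for all $g\in C[0,1]$,
\begin{equation}\label{eq:lln}
\Gamma_n(g)=\mu(g)+\frac1n\sum_{m=1}^{n-1}\frac{\Gamma_m(fg)}{\bar\cF_m}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
First fix $g$ with $0\le g\le1$, and put $Y_m=\sum_{i\le m}g(\cF_i)\,\Delta\cZ_m(i)$. Each vertex arrives with impact one, so
\[
\Gamma_n(g)=\frac1n\sum_{i=1}^ng(\cF_i)+\frac1n\sum_{m=1}^{n-1}Y_m .
\]
The first term tends to $\mu(g)$ almost surely. By (A1), $\E[Y_m\,|\,\cG_m]=\Gamma_m(fg)/\bar\cF_m$, and by (A3) and (A2),
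\[
\Var(Y_m\,|\,\cG_m)\le\sum_{i=1}^m\Var(\Delta\cZ_m(i)\,|\,\cG_m)\le C^{\rm var}\la .
\]
The strong law for $\xi_m=Y_m-\E[Y_m\,|\,\cG_m]$ now gives~\eqref{eq:lln} almost surely for this~$g$.

Taking $g=1,f,f^2,\dots$ and using linearity, we find one almost sure event on which~\eqref{eq:lln} holds for all polynomials. For $g=1$ each summand equals $\la$, so $\Gamma_n(1)\to1+\la$. Thus the three main terms of~\eqref{eq:lln} are integrals of $g$ against measures whose masses are bounded in~$n$. By the Weierstrass approximation theorem, \eqref{eq:lln} holds on the same event for all continuous~$g$.
\end{proof}

\begin{remark}
Since $0\le Y_m\le D_m$, where $D_m$ is the outdegree of vertex $m+1$, we have $\E[\xi_m^2]\le\E[D_m^2]$. Hence the lemma, and with it Theorem~\ref{thm:main}, remains true if (A2) and (A3) are replaced by the weaker condition $\sup_m\E[D_m^2]<\infty$. This covers every outdegree distribution of finite variance in Example~\ref{ex:models}, whereas (A3) fails there once the variance exceeds the mean.
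\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{se:proof}

Fix a realisation for which the conclusions of Lemma~\ref{le:lln} hold. For $g\in C[0,1]$ write $\lo(g)=\liminf_n\Gamma_n(g)$ and $\up(g)=\limsup_n\Gamma_n(g)$, and set
\[
a=\liminf_{n\to\infty}\bar\cF_n,\qquad b=\limsup_{n\to\infty}\bar\cF_n .
\]
By~\eqref{eq:lln}, $\mu(f)+o(1)\le\Gamma_n(f)\le\Gamma_n(1)$, so that $0<a\le b<\infty$.

The limit points of the averages of a sequence lie between its lower and upper limits. Therefore~\eqref{eq:lln} gives, for continuous $g\ge0$,
\begin{equation}\label{eq:ineq}
\up(g)\le\mu(g)+\up\bigl(\tfrac fa\,g\bigr)
\qquad\text{and}\qquad
\lo(g)\ge\mu(g)+\lo\bigl(\tfrac fb\,g\bigr).
\end{equation}
Moreover, $\Gamma_n(1)\to1+\la$ and $\Gamma_n(f)=\la\bar\cF_n$ give, for every $c\in\R$,
\begin{equation}\label{eq:mass}
\Gamma_n(c-f)=c+\la(c-\bar\cF_n)+o(1).
\end{equation}

\medskip\noindent\emph{Step 1: $a\ge1$.}
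The functions $g_k=(f/a)^k(a-f)^+$, $k\ge0$, decrease in $k$ and sum to $a\mathbf 1_{[0,a)}$. In particular $0\le g_k\le a/(k+1)$, so $\up(g_k)\to0$. The first inequality in~\eqref{eq:ineq} reads $\up(g_k)-\up(g_{k+1})\le\mu(g_k)$. Summing over $k$, and using~\eqref{eq:mass} with $c=a$, we get
\[
a=\up(a-f)\le\up(g_0)\le\sum_{k=0}^\infty\mu(g_k)=a\,\mu([0,a)).
\]
Hence $\mu([0,a))=1$, and (A0) yields $a\ge1$.

\medskip\noindent\emph{Step 2: a lower bound for the limit points.}
By Step~1, $f<b$ holds $\mu$-almost everywhere. We can therefore define the measure
\[
\nu=\sum_{k=0}^\infty\Bigl(\frac fb\Bigr)^k\mu=\frac b{b-f}\,\mu ,
\]
which satisfies $\nu(b-f)=b$. Iterating the second inequality in~\eqref{eq:ineq} and dropping the nonnegative remainder shows that $\lo(g)\ge\nu(g)$ for all continuous $g\ge0$. So $\nu$ is finite, and every weak$^*$ limit point of $(\Gamma_n)$ has the form $\nu+\rho$, where $\rho$ is a nonnegative measure of total mass
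\[
\omega:=1+\la-\nu(1)=\la-I(b)\ge0 .
\]
If $\Gamma_{n_j}\to\nu+\rho$, then~\eqref{eq:mass} with $c=b$ gives
\begin{equation}\label{eq:excess}
\rho(b-f)=\la\lim_{j\to\infty}\,(b-\bar\cF_{n_j}).
\end{equation}

\medskip\noindent\emph{Step 3: convergence.}
The $\Gamma_n$ are measures of bounded mass on $[0,1]$, so every subsequence has a weak$^*$ convergent subsequence. By Step~1 there are two cases.
\begin{itemize}
\item If $b=1$, then $a=b$. Hence~\eqref{eq:excess} gives $\rho(1-f)=0$ for every limit point, that is, $\rho=\omega\delta_1$.
\item If $b>1$, choose a limit point along which $\bar\cF_{n_j}\to b$. Then~\eqref{eq:excess} gives $(b-1)\,\omega\le\rho(b-f)=0$. Hence $\omega=0$, and so $\rho=0$ for every limit point.
\end{itemize}
In both cases $\nu+\omega\delta_1$ is the only limit point, so $\Gamma_n\to\nu+\omega\delta_1$. Consequently $\bar\cF_n=\Gamma_n(f)/\la$ converges, and its limit is~$b$.

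It remains to read off the phase. If $\omega=0$, then $I(1)\ge I(b)=\la$. We are then in phase~(i), with $b=\theta^*$ and limit $\nu=\Gamma$. If $\omega>0$, then $b=1$ and $I(1)=\la-\omega<\la$. We are then in phase~(ii), with $b=\theta^*$ and limit $\nu+\omega\delta_1=\Gamma$. \qed

\begin{remark}\label{re:compare}
The argument is related to that of~\cite{DO14} as follows. The inequalities~\eqref{eq:ineq} take over the role of Lemma~3.1 and Proposition~4.1 there. Testing against $(a-f)^+$ and $b-f$ replaces Lemma~4.2 there and the bootstrap built on it. The identity $(b-1)\,\omega=0$ found in Step~3 is equivalent to the fixed point equation $T(b)=b$ for the map $T(\theta)=1+(\theta-1)I(\theta)/\la$ of~\cite{DO14}. Here the correct fixed point is selected by the inequality $\omega\ge0$, so its stability need not be examined.
\end{remark}

\end{document}
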